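\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathsf M}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Derived sets of the Pisot numbers]{Derived sets of the Pisot numbers: stable polynomials, Schur functions, and the least limit point of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $k$-th derived set of the set of Pisot numbers, for every $k$, in terms of stable multi-affine polynomials with integer coefficients. We then show that the least element of the third derived set is $1+\sqrt2$. The least elements of the first two derived sets were found by Dufresnoy and Pisot in 1955 and by Grandet-Hugot in 1965.
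\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the set of Pisot numbers, that is, of real algebraic integers $\theta>1$ whose other conjugates lie in the open unit disk $\D$. By $\T$ we denote the unit circle and by $Q_\theta\in\Z[z]$ the irreducible polynomial with $Q_\theta(0)=1$ and $Q_\theta(1/\theta)=0$. We put $S^{(0)}=S$ and let $S^{(k+1)}$ be the set of limit points of $S^{(k)}$.

\smallskip

Salem \cite{salem} proved that $S$ is closed and Siegel \cite{siegel} that $\min S=1.3247\ldots$. Dufresnoy and Pisot \cite{dp1} showed that \emph{$\theta\in S$ belongs to $S^{(1)}$ if and only if there is a nonzero $A\in\Z[z]$ such that $|A|\le|Q_\theta|$ on $\T$, with equality at only finitely many points}. They also proved \cite{dp2} that $\min S^{(1)}$ is the golden ratio $\varphi$. By Amara's description \cite{amara} of $S^{(1)}\cap(1,2)$, the next element of $S^{(1)}$ is $1.7548\ldots$. Grandet-Hugot \cite{gh} gave a criterion for $S^{(2)}$ and proved that $\min S^{(2)}=2$. These results will be used below.

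For $k\ge3$ only bounds on $\min S^{(k)}$ appear to have been published. Boyd \cite{boyd} showed that $\min S^{(k)}\ge\sqrt k$, improving the bound $k^{1/4}$ of Dufresnoy and Pisot, and Bertin \cite{bertin} showed that $n\in S^{(2n-2)}$ for every integer $n\ge2$. We refer to \cite{book,bm} for further information.

\smallskip

Our first objective is to extend the two criteria to all derived sets. To this end, let $\cL=\Z[z,z^{-1}]$ and consider multi-affine polynomials
\begin{equation}\label{1.1}
F(z,w)=\sum_{I\subset\{1,\ldots,r\}}F_I(z)\prod_{i\in I}w_i,\qquad F_I\in\cL,\quad F_\emptyset\ne0 .
\end{equation}
We write $F_i,F_{ij},\ldots$ for $F_{\{i\}},F_{\{i,j\}},\ldots$, and define $F^{j,0}$ and $F^{j,1}$, independent of $w_j$, by $F=F^{j,0}+w_jF^{j,1}$. Divisibility refers to the ring of integer Laurent polynomials, whose units are the monomials with coefficient $\pm1$. A tilde denotes inversion of all variables.

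\begin{definition}
The polynomial \eqref{1.1} is called
\begin{enumerate}
\item \emph{stable} if $F(z,w)\neq0$ whenever $z\in\T$, $F_\emptyset(z)\ne0$ and $w\in\D^r$;
\item \emph{triangular} if for each $j$ there is a set $I$ with $\max I=j$ and $F_I\ne0$;
\item \emph{inner in $w_j$} if $|F^{j,0}|=|F^{j,1}|$ identically on the torus;
\item \emph{self-inversive} if $\widetilde F/F$ is a unit.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:1.2}
Let $\theta\in S$ and $k\ge1$. The following are equivalent:
\begin{enumerate}
\item $\theta\in S^{(k)}$.
\item There is a stable triangular polynomial $F$ in $w_1,\ldots,w_k$ with $F_\emptyset=Q_\theta$ which is inner in none of these variables.
\item There is a stable, triangular, irreducible and self-inversive polynomial $R$ in $w_1,\ldots,w_{k+1}$ with $R_\emptyset=Q_\theta$.
\end{enumerate}
\end{theorem}

Our main objective is the next term of the sequence $1.3247\ldots,\ \varphi,\ 2$.

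\begin{theorem}\label{T:1.3}
The least element of $S^{(3)}$ is $1+\sqrt2$.
\end{theorem}

\begin{remark}
The substance of Theorem \ref{T:1.3} is the lower bound. That $1+\sqrt2$ lies in $S^{(3)}$ follows from a construction of a familiar type (compare \cite{bertin,ms}), and no novelty is claimed for it. We do not determine $\min S^{(k)}$ for $k\ge4$.
\end{remark}

The passage to the limit in bounded meromorphic functions with integer coefficients, and the use of Schur's algorithm for such functions, go back to \cite{salem,dp1,dp2}. The step from (2) to (3) in Theorem \ref{T:1.2} is a several-variable form of Salem's construction; it is also the basis of Ruelle's description of Lee--Yang polynomials \cite{ruelle}.

\smallskip

The paper is organized as follows. Section 2 contains the necessary facts on stable polynomials and Schur functions. Theorem \ref{T:1.2} is proved in Section 3. In Section 4 we assume that $S^{(3)}$ has an element below $1+\sqrt2$ and attach four Carath\'eodory functions to it. Sections 5 and 6 rule out the two cases which then arise.

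\section{Stable polynomials and Schur functions}

Integrals and norms are taken with respect to normalized Lebesgue measure, and $\M(g)=\exp\int\log|g|$. We will often use the inequalities $\M(|g|+|h|)\ge\M(g)+\M(h)$ and $\|P\|_1\ge\M(P)\ge1$, the latter for nonzero integer Laurent polynomials $P$. Note that $\M(Q_\theta)=\theta$. We also record that
\begin{equation}\label{2.1}
Q_\theta(\theta)\neq0\quad\mbox{if}\quad\theta<2.6,
\end{equation}
since $Q_\theta(\theta)=0$ forces $\theta$ to be quadratic with $\theta+1/\theta\ge3$.

Call a polynomial in $\Z[z]$ \emph{circular} if its constant term is $1$ and each of its irreducible factors has a zero on $\T$. If $D$ is circular, $P\in\cL$ and $P/D$ is integrable on $\T$, then $P/D\in\cL$. An integer polynomial with constant term $1$ which has no zero in $\D$, or only one simple positive zero there, is either circular or of the form $Q_tD$ with $t\in S$ and $D$ a product of cyclotomic polynomials.

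\subsection{Stable polynomials}
A \emph{face} of $F$ is obtained by setting some of the variables $w_j$ equal to zero.

\begin{proposition}\label{P:2.1}
Let $F$ be a stable polynomial in $r$ variables. Then
\begin{enumerate}
\item $|F^{j,1}|\le|F^{j,0}|$ for $z\in\T$, $w\in\overline\D{}^r$, and $|F_I|\le2^r|F_\emptyset|$ on $\T$. The faces of $F$ are stable. A substitution $w_j=\pm z^m$ preserves stability if the new constant term is nonzero.
\item For each $i$ we have on $\T$
\begin{equation}\label{2.2}
\sum_{j\ne i}|F_iF_j-F_\emptyset F_{ij}|\le|F_\emptyset|^2-|F_i|^2 .
\end{equation}
\item $F$ is inner in $w_j$ if and only if it has an irreducible self-inversive factor depending on $w_j$. Any such factor of a face of $F$ divides $F$.
\item A circular divisor of $F_\emptyset$ divides $F$, and the quotient is stable. If $F_\emptyset$ is circular, then $F$ is inner in every variable on which it depends.
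\end{enumerate}
\end{proposition}

\begin{proof}
The first inequality in (1) is immediate. Iterating it gives $|F|\le2^r|F_\emptyset|$, whence the bound on the coefficients. The last claim in (1) follows from Hurwitz's theorem. Part (2) is the Schwarz--Pick inequality $\sum|\partial_jg(0)|\le1-|g(0)|^2$ on the polydisk, applied to $g=F^{i,1}/F^{i,0}$.

Let $C=C_0+w_jC_1$ be the irreducible factor containing $w_j$. Then $F$ is inner in $w_j$ exactly when $C_0\widetilde C_0=C_1\widetilde C_1$. As $C_0$ and $C_1$ are coprime, this means that $\widetilde C_0/C_1$ is a unit, that is, $C$ is self-inversive. Suppose such a $C$ divides $F^{l,0}$. By (1), $F^{l,1}$ vanishes at the points of the torus where $w_j=-C_0/C_1$. Therefore $C$ divides $F^{l,1}$, and hence $F$. Repeating this step proves (3).

The first claim in (4) follows from (1). For the second we may thus assume $F_\emptyset=1$. Jensen's formula gives $\M(F^{j,0})=1\le\M(F^{j,1})$, so equality holds in $|F^{j,1}|\le|F^{j,0}|$ on the torus.
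\end{proof}

\subsection{Schur and Carath\'eodory functions}
We use Rouch\'e's theorem in the following form: if $P_1\neq0$ and $P_2$ are polynomials and $|P_2|\le|P_1|$ on $\T$, then $P_1+P_2$ either vanishes identically or has no more zeros in $\D$ than $P_1$.

Let $B_\theta(z)=(1-\theta z)/(\theta-z)$. If $A\in\Z[z]$ and $|A|\le|Q_\theta|$ on $\T$, then $s=B_\theta A/Q_\theta$ is a Schur function with $s(0)=A(0)/\theta$. Since $\M(1-|s|^2)\le1-|s(0)|^2$, we get
\begin{equation}\label{2.3}
\M(|Q_\theta|^2-|A|^2)\le\theta^2-A(0)^2 .
\end{equation}
A Carath\'eodory function $c$ (analytic in $\D$ with $\re c\ge0$) with $c(0)>0$ can be written as $c=c(0)(1+z\omega)/(1-z\omega)$ with a Schur function $\omega$, and
\begin{equation}\label{2.4}
\M(\re c)=c(0)\,\M(1-|\omega|^2)\le c(0)\,(1-\|\omega\|_2^2).
\end{equation}
For real $\alpha_i$ and $x_i\in(-1,1)$, the reproducing property of the Szeg\H{o} kernel gives
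\begin{equation}\label{2.5}
\Big|\sum_i\alpha_i\,\omega(x_i)\Big|^2\le\|\omega\|_2^2\sum_{i,j}\frac{\alpha_i\alpha_j}{1-x_ix_j}.
\end{equation}

\begin{lemma}\label{L:2.2}
Let $Q=Q_\theta$, let $X\in\Z[z]$ satisfy $|X|\le|Q|$ on $\T$, and assume that $Q+X\not\equiv0$ has a zero in $\D$. Let $p\in\cL$ be nonnegative on $\T$, and let $P$ be the sum of the principal parts of $G=p\,(Q-X)/(Q+X)$ at its poles in $\D$. Then $G-P+\widetilde P$ is a Carath\'eodory function with the same real part on $\T$ as $G$. In particular, $\re G$ is integrable.
\end{lemma}

\begin{proof}
Replace $X$ by $\lambda X$ with $0<\lambda<1$. The resulting function $G_\lambda-P_\lambda+\widetilde P_\lambda$ is analytic on $\overline\D$ and has real part $\re G_\lambda\ge0$ on $\T$. As $\lambda\to1$, the only zero of $Q+\lambda X$ in $\D$ tends to that of $Q+X$. Hence $P_\lambda\to P$, and we may pass to the limit.
\end{proof}

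\begin{lemma}\label{L:2.3}
\begin{enumerate}
\item If $P=1+\sum_{m\ge1}p_mz^m$ is a real polynomial, then $\|P\|_1\ge\frac34+\frac12|p_m|$ for all $m\ge1$.
\item If $P\in\cL$ has at least three nonzero coefficients, then $\|P\|_1>\frac43$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Schur function $\sigma$, the coefficients of $P\sigma$ are bounded by $\|P\|_1$. For (1) take $\sigma=(\alpha+z^m)/(1+\alpha z^m)$ with $\alpha=\pm\frac12$.

For (2), we may assume that the three lowest terms of $P$ are $p_0+p_lz^l+p_mz^m$, with signs $\epsilon_0,\epsilon_l,\epsilon_m$. Put
$$
\eta=\frac{\epsilon_l/2+\epsilon_0z^l}{1+\epsilon_0\epsilon_lz^l/2},\qquad
\sigma=\frac{\alpha+z^{m-l}\eta}{1+\alpha z^{m-l}\eta},\qquad\alpha=\tfrac25\epsilon_m .
$$
The coefficients of $1$, $z^{m-l}$ and $z^m$ in $\sigma$ are $\alpha$, $\frac{21}{25}\cdot\frac12\epsilon_l$ and $\frac{21}{25}(\frac34\epsilon_0+e)$. Here $e=(-\alpha)^{n-1}(\epsilon_l/2)^n$ if $n=m/(m-l)$ is an integer, and $e=0$ otherwise, so $|e|\le\frac1{10}$. The coefficient of $z^m$ in $P\sigma$ is thus at least $\frac25+\frac{21}{25}\cdot\frac{23}{20}>\frac43$.
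\end{proof}

\section{Characterization of the derived sets in terms of stable polynomials}

In this section we prove Theorem \ref{T:1.2}. We write $Q=Q_\theta$.

\smallskip

\emph{Proof of $(2)\Longleftrightarrow(3)$}: Let $F$ be as in (2). In any factorization of $F$, one factor has a unit as its constant term, and by Proposition \ref{P:2.1}(4) this factor is a unit. Thus $F$ is irreducible. It is not self-inversive, so it is coprime to $F^*=w_1\cdots w_k\widetilde F$. By the maximum principle $|F^*|\le|F|$ on $\T\times\D^k$. Hence $R=F+w_{k+1}F^*$ is as in (3). Conversely, given $R$, the face $w_{k+1}=0$ is as in (2) by Proposition \ref{P:2.1}(3).

\smallskip

For $k=1$, the equivalence of (1) and (2) is the criterion of Dufresnoy and Pisot. We now let $k\ge2$ and assume the theorem for $k-1$.

\smallskip

\emph{Proof of $(2)\Longrightarrow(1)$}: Substitute $w_1=z^n$ in $F$. For large $n$ the result is stable, triangular, and inner in none of $w_2,\ldots,w_k$, since the last two properties amount to the nonvanishing of finitely many Laurent polynomials. Its constant term $Q+z^nF_1$ has at most one zero in $\D$, and it has a positive zero $1/\theta_n$ tending to $1/\theta$. By Proposition \ref{P:2.1}(4), this constant term equals $Q_{\theta_n}D_n$ with $\theta_n\in S$, and we may divide the whole polynomial by $D_n$. So $\theta_n\in S^{(k-1)}$.

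If $\theta_n=\theta$, then $F_1/Q$ is a nonzero element of $\cL$ bounded by $1$ on $\T$, hence a unit. This would make $F$ inner in $w_1$. Therefore $\theta_n\ne\theta$ and $\theta\in S^{(k)}$.

\smallskip

\emph{Proof of $(1)\Longrightarrow(2)$}: Take $\theta_n\in S^{(k-1)}$ with $\theta_n\to\theta$ and $\theta_n\ne\theta$. Let $R_n$ be a polynomial in $w_1,\ldots,w_k$ as in (3), with constant term $Q_n=Q_{\theta_n}$. Multiplying $w_1,w_2,\ldots$ successively by powers of $z$, we arrange that for each $j$ the coefficients $R_{n,I}$ with $\max I=j$ lie in $\Z[z]$ and do not all vanish at $0$.

The functions $B_{\theta_n}R_{n,I}/Q_n$ are analytic and bounded by $2^k$ in $\D$. We pass to a subsequence along which they converge, and write the limits as $B_\theta f_I$. The Taylor coefficients of $R_{n,I}/Q_n$ are integers, so each of them is eventually constant. The function $F_I=Qf_I$ is bounded in $\D$ and has integer coefficients, so it is a polynomial. We obtain a triangular $F$ with $F_\emptyset=Q$ and
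\begin{equation}\label{3.1}
R_n/Q_n\equiv F/Q\pmod{z^{m_n}},\qquad m_n\to\infty .
\end{equation}

We check that $F$ is stable. For $w\in\D^k$ the polynomial $R_n(\cdot,w)$ has no zero on $\T$, and hence exactly one zero $\zeta_n(w)$ in $\D$. Along a subsequence $\zeta_n$ converges to an analytic function $\zeta$. Since $\zeta(0)=1/\theta$, its values lie in $\D$. Suppose that $F(z_0,w^0)=0$ with $z_0\in\T$ and $w^0\in\D^k$. As $F(z_0,0)\ne0$, for each $z\in\D$ near $z_0$ the function $s\mapsto F(z,sw^0)$ has an isolated zero $s$ near $1$. By Hurwitz's theorem $z=\zeta(sw^0)$. Letting $z\to z_0$ gives $z_0=\zeta(w^0)$, which is impossible.

Finally, suppose that $F$ is inner in $w_j$, and put
$$
W_n=R_n^{j,0}F^{j,1}-R_n^{j,1}F^{j,0}.
$$
Fix the variables $w_i$, $i\ne j$, at a generic point of the torus. Then $R_n^{j,0}$ has at most one zero in $\D$, and on $\T$ the first term of $W_n$ dominates the second. Unless it vanishes identically, $W_n$ therefore has at most $1+\deg_zF$ zeros in $\D$. By \eqref{3.1} it is divisible by $z^{m_n}$, so $W_n=0$ for large $n$. Since $R_n$ is irreducible, $R_n^{j,0}$ divides $F^{j,0}$. Setting $w=0$ we see that $Q_n$ divides $Q$, a contradiction. \qed

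\smallskip

From now on $\beta=1+\sqrt2$ and $\xi=1/\beta=\sqrt2-1$.

\begin{lemma}\label{L:3.1}
The number $\beta$ belongs to $S^{(3)}$.
\end{lemma}

\begin{proof}
The triangular polynomial
$$
F=z\prod_{j=1}^3(1+w_j)\cdot\Big(\frac1z-z-\frac12-\frac12\sum_{j=1}^3\frac{1-w_j}{1+w_j}\Big)
$$
has coefficients $F_I=1-z^2-(2-|I|)z$, so $F_\emptyset=Q_\beta$. It is stable because the last factor has negative real part on $\T\times\D^3$. When the other two variables equal $1$, we have $F^{j,0}=4(1-z-z^2)$ and $F^{j,1}=4(1-z^2)$. So $F$ is not inner in $w_j$, and Theorem \ref{T:1.2} applies.
\end{proof}

\section{Polynomials in four variables and their linear coefficients}

For the rest of the paper we assume that $\theta\in S^{(3)}$ and $\theta<\beta$, and we look for a contradiction. We put $Q=Q_\theta$, so that $Q(\xi)>0$, and fix a polynomial $R$ in $w_1,\ldots,w_4$ as in Theorem \ref{T:1.2}(3). There is a unit $\mu\in\cL$ such that
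\begin{equation}\label{4.1}
R_{I^c}=\mu\widetilde R_I\quad\mbox{for all }I .
\end{equation}
By Proposition \ref{P:2.1}(3), no proper face of $R$ is inner in any variable. In particular, $Q$ does not divide $R_i$ unless $R_i=0$.

\begin{lemma}\label{L:4.1}
All four coefficients $R_i$ are nonzero.
\end{lemma}

\begin{proof}
By triangularity, $R_1\neq0$ and no two variables always occur together in the monomials of $R$. By \eqref{4.1}, this means that
\begin{equation}\label{4.2}
R_k,\ R_l,\ R_{kj},\ R_{lj}\ \mbox{ do not all vanish, for any distinct }j,k,l .
\end{equation}
Assume that some linear coefficient is zero. We claim that there are $i,j$ with $R_i\ne0$, $R_j=0$ and $R_{ij}\ne0$. If two linear coefficients vanish, this follows from \eqref{4.2}. If only $R_j$ vanishes and all $R_{ij}=0$, then by \eqref{4.1} the face $w_j=0$ is $Q+\sum_{i\neq j}R_iw_i$. Hence $\sum|R_i|\le|Q|$ and $\theta\ge3$, which proves the claim.

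Substitute $w_j=\chi$, where $\chi\in\cL$ is a unit. We get a stable self-inversive polynomial $R'$ with $R'_\emptyset=Q$ and $R'_h=R_h+\chi R_{hj}$. No nonzero $R'_h$ is divisible by $Q$. Indeed, otherwise $R'_h/Q$ is a unit. Since $|R_h|+|R_{hj}|\le|Q|$, the function $R_h/R'_h$ is then real on $\T$, so its poles are symmetric under $z\mapsto1/z$. By \eqref{2.1} this forces $R_h=0$. But then the face $Q+R_{hj}w_hw_j$ is inner.

Next we show that \emph{if the lowest coefficient of one $R'_h$ has modulus at least $2$, then the other two linear coefficients of $R'$ vanish}. If both are nonzero, then the two terms on the left of \eqref{2.2} for $R'$ and the index $h$ are nonzero, because $Q$ is irreducible. By \eqref{2.3} we get $2\le\theta^2-4$, which is false. If exactly one of them, $R'_k$, is nonzero, then $R'_{hk}=0$ by self-inversiveness. Hence $|R'_h|+|R'_k|\le|Q|$ and $\theta\ge3$, which is false too.

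Choose $\chi$ so that the lowest terms of $R_i$ and $\chi R_{ij}$ have the same degree and sign. Then $R_h=-\chi R_{hj}$ for the two remaining indices $h=k,l$. By \eqref{4.2} we may assume that $R_k\ne0$. Using $-\chi$ instead of $\chi$ gives the coefficient $2R_k$, so $R_i=\chi R_{ij}$ and $R_l=R_{lj}=0$. By \eqref{4.1}, the face $w_l=0$ is
$$
Q+w_iR_i(1+w_j/\chi)+w_kR_k(1-w_j/\chi).
$$
Taking $w_j=\sqrt{-1}\,\chi$ we get $\sqrt2(|R_i|+|R_k|)\le|Q|$. So $\theta\ge2\sqrt2$, a contradiction.
\end{proof}

Multiplying each $w_i$ by a unit, we may assume that $R_i=-zA_i$ with $A_i\in\Z[z]$ and $A_i(0)>0$. Put
$$
\tau_i=|Q|^2-|A_i|^2,\qquad\Gamma_{ij}=R_iR_j-QR_{ij}.
$$
As $Q$ does not divide $R_iR_j$, every $\Gamma_{ij}$ is nonzero. By \eqref{2.2} and \eqref{2.3},
\begin{equation}\label{4.3}
\tau_i\ge\sum_{j\ne i}|\Gamma_{ij}|,\qquad3\le\M(\tau_i)\le\theta^2-A_i(0)^2 .
\end{equation}
Therefore $A_i(0)=1$ and
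\begin{equation}\label{4.4}
\M(\tau_i)<\beta^2-1<3\varphi .
\end{equation}
We write $A_i/Q=1+a_iz+b_iz^2+\cdots$, and drop the subscript $i$ when it is fixed.

\begin{lemma}\label{L:4.2}
We have $a\in\{1,2,3\}$, and the only zero of $Q-A$ in $\D$ is a simple zero at $0$. The function
\begin{equation}\label{4.5}
c(z)=a^2\,\frac{Q+A}{Q-A}+2a\Big(\frac1z-z\Big)
\end{equation}
is a Carath\'eodory function with $\M(\re c)=\M(\tau)$ and $c(\xi)<a(4-a)$. Moreover,
\begin{enumerate}
\item if $a$ is odd, then $c(0)=5$ and $\M(\tau)<3.5$;
\item if $a=2$, then $c(0)\in\{4,6,8\}$, and $c(0)=6$ whenever $\M(\tau)>4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $Q-A=-az+\cdots$ has at most one zero in $\D$. Hence $a\ne0$ and $\M(Q-A)=|a|$. By Lemma \ref{L:2.2}, $c$ is a Carath\'eodory function with $\re c=a^2\tau/|Q-A|^2$ on $\T$. From $0<c(1/\theta)=2a(\theta-1/\theta)-a^2$ we get $0<a<4$. Since $Q(\xi)>0$ and $(Q-A)(\xi)<0$, we have $c(\xi)<e$, where $e=a(4-a)$.

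The number $c_0=c(0)=2b-a^2$ is an integer of the same parity as $a$, and $c_0\ge\M(\tau)\ge3$. If $c_0=3$, then $c$ is constant by \eqref{2.4}, contrary to $c(\xi)<3$. The Schur function $\omega$ associated with $c$ satisfies
\begin{equation}\label{4.6}
\omega(\xi)<\beta\,\frac{e-c_0}{e+c_0}.
\end{equation}
For $c_0>e$, \eqref{2.4} and \eqref{2.5} therefore give
$$
\M(\tau)<c_0\Big(1-2\beta\Big(\frac{c_0-e}{c_0+e}\Big)^2\Big).
$$
For $e=3$ the right side is less than $3.5$ if $c_0=5$ and less than $3$ if $c_0\ge7$. For $e=4$ it is less than $4$ if $c_0=8$ and less than $3$ if $c_0\ge10$.
\end{proof}

\section{The cyclotomic case}

If $a=1$, then $Q-A=-zD$, where $D$ is a product of cyclotomic polynomials. We show that this does not happen.

\begin{proposition}\label{P:5.1}
We have $a_i\in\{2,3\}$ for every $i$.
\end{proposition}

\begin{proof}
Suppose that $a_i=1$. Then $c=5+2\sum_{m\geq1}c_mz^m$ with integers $c_m$, and $\re c=\tau/|D|^2$. By \eqref{4.3} the functions $g_j=\Gamma_{ij}/D^2$ are integrable, so they are nonzero elements of $\cL$. Each $(1+z)^2g_j$ has a double zero at $-1$, and hence at least three terms. Integrating $|1+z|^2$ against the Herglotz measure of $c$ and using Lemma \ref{L:2.3}(2), we get
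$$
2(5+c_1)\ge\sum_{j\ne i}\|(1+z)^2g_j\|_1>4 .
$$
Thus $c_1\ge-2$. Put $\gamma=\omega(0)=c_1/5$ and write $\omega=(\gamma+z\omega_1)/(1+\gamma z\omega_1)$ with a Schur function $\omega_1$. By \eqref{4.6}, $\omega(\xi)<-0.603$.

If $\gamma\ge-0.2$, then $\omega(\xi)\ge-(0.2+\xi)/(1+0.2\xi)>-0.57$, which is impossible. If $\gamma=-0.4$, then $\omega_1(\xi)<-0.64$, so $\|\omega_1\|_2^2>0.33$ by \eqref{2.5}. Then \eqref{2.4} gives
$$
\M(\tau)=5(1-\gamma^2)\,\M(1-|\omega_1|^2)<4.2\cdot0.67<3,
$$
contrary to \eqref{4.3}.
\end{proof}

\section{The non-cyclotomic case}

We now specialize one variable and study what becomes of the other three. Fix $i$, let $j,k,l$ denote the other indices in some order, and write
$$
R=Y+(1+w_i)E,\qquad Y=R|_{w_i=-1},\qquad E=R^{i,1}.
$$
The polynomial $Y$ is stable and self-inversive, with
\begin{equation}\label{6.1}
Y_\emptyset=Q+zA,\qquad Y_j=R_j-R_{ij},\qquad\Gamma_{ij}=R_iY_j-Y_\emptyset R_{ij}.
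\end{equation}
We also put
$$
H=\frac{Q-zA}{Q+zA}=1-2z-2(a-1)z^2+\cdots,\qquad\nu=|1-z|^2\,\re H,
$$
so that $\re H=\tau/|Y_\emptyset|^2$ on $\T$. Let $\mathcal P_x$ be the Poisson kernel at $x$.

\subsection{The zero of $Y_\emptyset$}

\begin{lemma}\label{L:6.1}
The polynomial $Y_\emptyset$ has at most one zero in $\D$. If it exists, it is of the form $1/t$ with $1<t<\theta$. Furthermore,
\begin{equation}\label{6.2}
\int\nu\le4,\qquad\int\nu\,\mathcal P_\xi<2\sqrt2,
\end{equation}
and the first inequality is strict if the zero exists.
\end{lemma}

\begin{proof}
The Schur function $B_\theta A/Q$ equals $1/\theta$ at $0$. By the Schwarz--Pick lemma, and since $Q\nmid A$, we have $A>0$ on $[0,1/\theta]$. For $0<\lambda<1$ the only zero $p=p(\lambda)$ of $Q+\lambda zA$ in $\D$ is real and moves continuously from $p(0)=1/\theta$. Hence $p\in(1/\theta,1)$, and the first two assertions follow.

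Let $H_\lambda=(Q-\lambda zA)/(Q+\lambda zA)$; its residue at $p$ is positive. The function $K_p=(1-z^2)/\big((1-z/p)(1-pz)\big)$ is imaginary on $\T$, positive on $[0,p)$, and has a negative residue at $p$. Therefore
$$
\Psi_\lambda:=(2-z-1/z)H_\lambda+1/z-z=\psi_\lambda+m_\lambda K_p ,
$$
where $m_\lambda>0$ and $\psi_\lambda$ is analytic on $\overline\D$ with real part $|1-z|^2\re H_\lambda$ on $\T$. By Fatou's lemma, $\int\nu\,\mathcal P_x\le\Psi_1(x)$ for $x=0$ and $x=\xi$. If $Y_\emptyset$ has a zero in $\D$, then $m_\lambda$ has a positive limit and the inequality is strict. Finally,
$$
\Psi_1=2(2-z-1/z)\,Q/Y_\emptyset+2/z-2,
$$
so $\Psi_1(0)=4$ and $\Psi_1(\xi)<2\beta-2=2\sqrt2$.
\end{proof}

\begin{lemma}\label{L:6.2}
If the zero $1/t$ exists, then $t<2$. If moreover $\M(\tau)\ge4.5$, then $t<7/4$.
\end{lemma}

\begin{proof}
For $1/t\le x<1$ we have $Y_\emptyset(x)\le0$ and $(Q-A)(x)<0$. Since $Y_\emptyset=(1+z)Q-z(Q-A)$, it follows from \eqref{4.5} that
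\begin{equation}\label{6.3}
c(x)\ge2a\Big(\frac1x-x\Big)-a^2\,\frac{1-x}{1+x}.
\end{equation}
Suppose that $t\ge2$. Then \eqref{6.3} at $x=\frac12$ and \eqref{4.6} give the following bounds.
$$
\begin{array}{c|cccc}
(a,c(0))&(3,5)&(2,4)&(2,6)&(2,8)\\ \hline
\omega(\tfrac12)\ge&2/11&2/13&-1/4&-10/19\\
\omega(\xi)<&-0.6&0&-0.48&-0.8
\end{array}
$$
In each case $\omega(\frac12)-\omega(\xi)>0.15$. But \eqref{2.5} gives $|\omega(\frac12)-\omega(\xi)|<0.14$.

Suppose that $\M(\tau)\ge4.5$ and $t\ge7/4$. Then $a=2$, $c(0)=6$ and $\|\omega\|_2\le\frac12$. Now \eqref{6.3} gives $\omega(\frac47)>-0.433$, while $\omega(\xi)<-0.482$. Hence $4\omega(\frac47)-5\omega(\xi)>0.67$. By \eqref{2.5} this quantity is less than $1.24\,\|\omega\|_2\le0.62$, a contradiction.
\end{proof}

\subsection{Cancellation of variables}
We call the index $j$ \emph{null} if $Y_j=0$; in this case we also say that $i$ \emph{cancels} $j$. We call $j$ \emph{unimodular} if $|Y_j|\equiv|Y_\emptyset|$ on $\T$, and \emph{monomial} if moreover $Y_j/Y_\emptyset$ is a unit. An index which is neither null nor unimodular is called \emph{free}. By \eqref{6.1},
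\begin{equation}\label{6.4}
\mbox{if $i$ cancels $j$, then}\quad R_{ij}=R_j\quad\mbox{and}\quad\Gamma_{ij}=zA_jY_\emptyset .
\end{equation}
In particular, two indices which cancel each other have the same polynomial $A$.

\begin{lemma}\label{L:6.3}
Let $\chi\in\cL$ be a unit.
\begin{enumerate}
\item If $Y_j=\chi Y_\emptyset$, then $\kappa=(Q-R_j/\chi)/Y_\emptyset$ satisfies $0\le\kappa\le\re H$ on $\T$, and $\Gamma_{ij}=\chi\kappa Y_\emptyset^2$.
\item If $Y_k=Y_l=0$ and $Y_{kl}=\chi Y_\emptyset$, then $\kappa=(R_i-R_{ikl}/\chi)/Y_\emptyset$ satisfies $2|A_k/Y_\emptyset|\le\kappa\le\re H$ on $\T$.
\end{enumerate}
In both cases $\kappa\in\cL$, provided that $Y_\emptyset$ is not circular.
\end{lemma}

\begin{proof}
Fix $z\in\T$ with $Y_\emptyset(z)\ne0$. Since $|E|\le|Y+E|$, the function $1+2E/Y$ has nonnegative real part on the polydisk. It equals $H$ at the origin.

In case (1), we restrict this function to the $w_j$-axis. Its Herglotz measure has an atom at $-1/\chi$ of mass $(R_i-R_{ij}/\chi)/Y_\emptyset=\kappa$. The formula for $\Gamma_{ij}$ follows from \eqref{6.1}.

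In case (2), we restrict it to the disk $w_j=0$, $w_k=\zeta s$, $w_l=-s/(\chi\zeta)$, where $\zeta\in\T$. There $Y=Y_\emptyset(1-s^2)$, and the atoms at $s=\pm1$ have masses
$$
\frac12\Big(\kappa\pm\frac{\zeta R_k-\bar\zeta R_l/\chi}{Y_\emptyset}\Big).
$$
These are nonnegative for every $\zeta$, and their sum is at most $\re H$. This proves (2).

If $Y_\emptyset=Q_tD$, then $\re H$ is integrable by Lemma \ref{L:2.2}, so $\kappa$ has no poles on $\T$. Its reduced denominator is thus $1$ or $Q_t$. The latter is excluded by \eqref{2.1}, because $\kappa$ is real on $\T$.
\end{proof}

\begin{proposition}\label{P:6.4}
For each $i$, one of the following holds:
\begin{enumerate}
\item $i$ cancels all three other indices;
\item $i$ cancels exactly two of them, $t=\varphi$, and $a=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Case 1.} Let $Y_\emptyset$ be circular. We show that (1) holds. By Proposition \ref{P:2.1}, each $Y_h/Y_\emptyset$ lies in $\cL$ and is bounded by $1$, so every index is null or monomial. By \eqref{4.3} and \eqref{6.2}, the functions $P_h=(1-z)^2\Gamma_{ih}/Y_\emptyset^2$ are nonzero elements of $\cL$ with $\sum|P_h|\le\nu$.

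Suppose that $j$ is monomial. Then $|P_j|=|1-z|^2\kappa$ is a nonnegative element of $\cL$. If its mean is $1$, it equals $1$. Then $Q-R_j/\chi=-zY_\emptyset/(1-z)^2$, so $R_j/\chi=A_j$ and $a_j=1$, contrary to Proposition \ref{P:5.1}. Hence $\|P_j\|_1\ge2$. By \eqref{6.2} the other two $P_h$ have norm $1$, so they are units. Therefore
$$
\int\nu\,\mathcal P_\xi\ge2+\M(P_j)\M(\mathcal P_\xi)\ge3-\xi^2=2\sqrt2,
$$
which contradicts \eqref{6.2}.

\smallskip

\textbf{Case 2.} Let $Y_\emptyset=Q_tD$ with $t\in S$ and $D$ a product of cyclotomic polynomials. If $j$ is unimodular, then by Proposition \ref{P:2.1}(3) the polynomial $Y$ is the product of an irreducible self-inversive factor in $w_j$ and a self-inversive factor $Y'$ in $w_k,w_l$. Hence $|Y_k|\equiv|Y_l|$. If in addition $j$ is not monomial, then $Y'_\emptyset=D$ up to a unit. In that case $k$ and $l$ are null or monomial, and $Y_{kl}/Y_\emptyset$ is a unit. So the three indices fall into one of the following patterns:
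\begin{enumerate}
\item[(a)] none is unimodular and at least two are free;
\item[(b)] one is free and two are null;
\item[(c)] one is monomial and two are free;
\item[(d)] one is monomial and two are null;
\item[(e)] at least two are monomial;
\item[(f)] one is unimodular but not monomial, and two are null;
\item[(g)] all three are null.
\end{enumerate}
We must exclude (a) and (c)--(f), and show that $t=\varphi$ and $a=2$ in (b).

\smallskip

In (a), let $j$ and $k$ be free. The face $w_l=0$ of $Y$ is inner in neither variable. Otherwise it has an irreducible self-inversive factor dividing $Y$. If this factor depends on only one of $w_j,w_k$, that index is unimodular. If it depends on both, then $l$ is unimodular. By Theorem \ref{T:1.2} applied to this face divided by $D$, we have $t\in S^{(2)}$. So $t\ge2$, contrary to Lemma \ref{L:6.2}.

By \eqref{6.4} and Lemma \ref{L:6.3}, $\M(\Gamma_{ij})\ge t$ if $j$ is null and $\M(\Gamma_{ij})\ge t^2$ if $j$ is monomial. Since $t>1.32$, in all remaining patterns \eqref{4.3} gives
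\begin{equation}\label{6.5}
\M(\tau)\ge\min(2t+1,\;t^2+2)>3.5 .
\end{equation}
By Lemma \ref{L:4.2}, we conclude that $a_i=2$ for every index $i$ which falls under Case 2.

\smallskip

In (b) and (c) there is a free index, so $t\in S^{(1)}$. If $t\ne\varphi$, then $t>7/4$ and $\M(\tau)>4.5$ by \eqref{6.5}, contrary to Lemma \ref{L:6.2}. Hence $t=\varphi$ and $Q_t=q:=1-z-z^2$. We apply Lemma \ref{L:2.2} with $p=q\widetilde q=3-z^2-z^{-2}$ and find that
\begin{equation}\label{6.6}
\Phi=q\widetilde qH+(z^{-2}-z^2)-2(z^{-1}-z)
\end{equation}
is a Carath\'eodory function with $\Phi(0)=5$ and $\re\Phi=\tau/|D|^2$ on $\T$.

In (c), with $j$ monomial, this gives
$$
\re\Phi\ge\kappa|q|^2+|\Gamma_{ik}/D^2|+|\Gamma_{il}/D^2| .
$$
The last two quotients are integrable, so they are nonzero elements of $\cL$. The integer coefficients of $\kappa\geq0$ satisfy $|\kappa_m|\le\kappa_0-1$ for $m\neq0$. Hence $\int\kappa|q|^2=3\kappa_0-2\kappa_2\ge3$, with equality only for $\kappa=1$. As $\Phi(0)=5$, equality holds throughout, and the Herglotz measure of $\Phi$ is absolutely continuous with density $|q|^2+2$. So $\Phi=5-2z^2$ and $H=1-2z/q$. Then $Q/Y_\emptyset=(1-2z-z^2)/q$ vanishes at $\xi$, a contradiction.

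\smallskip

It remains to exclude (d), (e) and (f). In each of them we show that $\int\nu\ge4$, contrary to Lemma \ref{L:6.1}. Let $k$ be null. The index $k$ also falls under Case 2: otherwise it cancels $i$, so $A_k=A_i$ and $Q+zA_k$ is not circular. Hence $a_k=2$. The function $(1-z)^2B_tA_k/Y_\emptyset$ lies in $H^1$, and its expansion begins with $t^{-1}\big(1-(1+t-t^{-1})z\big)$. Therefore
\begin{equation}\label{6.7}
\int|1-z|^2\,\frac{|A_k|}{|Y_\emptyset|}\ge1+\frac1t-\frac1{t^2}>1 .
\end{equation}
On the other hand, for $\kappa$ as in Lemma \ref{L:6.3}, the integral $\int|1-z|^2\kappa=2(\kappa_0-\kappa_1)$ is a positive even integer. Thus in \eqref{4.3} a null index contributes more than $1$ to $\int\nu$, and a monomial index contributes at least $2$. This settles (d) and (e). In (f), Lemma \ref{L:6.3}(2) and \eqref{6.7} show that $\int|1-z|^2\kappa>2$. So this integral is at least $4$, and hence so is $\int\nu$.
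\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1.3}]
In view of Lemma \ref{L:3.1}, it remains to derive a contradiction from Proposition \ref{P:6.4}. We first find distinct $i,j,k$ such that $i$ cancels $j$ and $k$, and $A_i=A_j=A_k$.

For each index $h$ choose $n(h)\ne h$ so that $h$ cancels both indices outside $\{h,n(h)\}$. If some $i$ is not a value of $n$, then all other indices cancel $i$, and we are done. If $n$ is a product of two transpositions, any $i$ will do. Otherwise we may assume that $n$ is the cycle $(1\,2\,3\,4)$. Then \eqref{6.4} gives
$$
R_1=R_3=R_{13}=R_{12}=R_{34},\qquad R_2=R_4=R_{24}.
$$
By \eqref{4.1}, $R_{12}=R_{13}$ implies $R_{34}=R_{24}$. So all four $A_h$ coincide, and again any $i$ will do.

The indices $i,j,k$ have the same polynomial $Y_\emptyset=Q+zA$. Suppose that each of them cancels all other indices. Then $R_{ij}=R_{ik}=R_{jk}=-zA$. Also $R_{ijk}=R_{jk}$, because $Y_l=0$ implies $Y_{jk}=0$. So the face $w_l=0$ of $R$ is
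$$
Y_\emptyset-zA(1+w_i)(1+w_j)(1+w_k).
$$
On $\D$ the function $(1+w)^3$ takes every value $v\ne-1$ with $0<|v|\le1$. Hence $|A|\le|Y_\emptyset|$ on $\T$, with equality at only finitely many points. By Proposition \ref{P:2.1}(4) and Theorem \ref{T:1.2}, $Y_\emptyset=Q_tD$ with $t\in S^{(1)}$. Then $\M(\tau_i)\ge3t\ge3\varphi$, contrary to \eqref{4.4}.

So one of the three indices satisfies Proposition \ref{P:6.4}(2). Hence $Y_\emptyset=qD$ and $a=2$, and \eqref{6.6} applies to $i$. Together with \eqref{4.3} and \eqref{6.4} it gives
$$
2\,\|qA/D\|_1+\|\Gamma_{il}/D^2\|_1\le5 .
$$
Thus $D$ divides $A$. It then divides $Q=qD-zA$, so $D=1$ and $\|qA\|_1\le2$. On $\T$ we have $|q|=\varphi\,|1-\varphi^{-2}z^2|$, so
$$
\|(1-\varphi^{-2}z^2)A\|_1\le2/\varphi<5/4 .
$$
By Lemma \ref{L:2.3}(1), the integer coefficients $\alpha_m$ of $A$ satisfy $|\alpha_m-\varphi^{-2}\alpha_{m-2}|<1$ for $m\ge1$, where $\alpha_0=1$ and $\alpha_{-1}=0$. By induction they are all nonnegative, so $A(\xi)\ge1$. Since $q(\xi)=\xi$, we obtain $Q(\xi)=\xi(1-A(\xi))\le0$. This contradicts $\theta<\beta$ and completes the proof.
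\end{proof}

\end{document}
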